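\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\renewcommand*{\theclaim}{\Alph{claim}}

\newcommand{\ID}{\gamma^{\rm ID}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the identifying code bound for\\
triangle-free graphs of bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{identifying code} of a graph is a set of vertices on which the closed
neighborhoods have nonempty and pairwise different traces. Chakraborty, Foucaud,
Henning and Lehtil\"a proved that a connected triangle-free graph of order $n$
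and maximum degree $\Delta\ge3$ has an identifying code of size at most
$\left(\frac{\Delta-1}{\Delta}\right)n$, apart from the star $K_{1,\Delta}$ and
eleven further trees when $\Delta=3$, which exceed the bound by exactly
$1/\Delta$. Their proof is a long case analysis that builds on a separate paper
about trees. We give a short, self-contained proof of the whole theorem, trees
and exceptional graphs included. It rests on two lemmas. The first extends an
identifying code over an induced star while leaving out one vertex of the star.
The second finds either such a star or a two-vertex reduction, keeping the rest
of the graph connected.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N[v]$ for the closed neighborhood of
a vertex $v$, and call $N[v]\cap C$ the \emph{trace} of $v$ on a vertex set $C$.
The set $C$ \emph{dominates} a vertex if its trace is nonempty, and
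\emph{separates} two vertices if their traces differ. It is an \emph{identifying
code} if it dominates all vertices and separates all pairs. This notion is due to
Karpovsky, Chakrabarty and Levitin~\cite{KCL}. A graph $G$ that has an
identifying code is \emph{identifiable}, and $\ID(G)$ is then the least size of
one. Foucaud, Klasing, Kosowski and Raspaud proposed the following bound.

\begin{conjecture}[\cite{FKKR}]\label{conj}
For some absolute constant $c$, all connected identifiable graphs $G$ of order
$n$ and maximum degree $\Delta\ge2$ satisfy
$\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n+c$.
\end{conjecture}

For general graphs, Foucaud and Perarnau~\cite{FP} obtained a bound of the form
$n-n/\Theta(\Delta^3)$. For triangle-free graphs, the bound
$n-n/(\Delta+o(\Delta))$ appears in~\cite{FKKR}. The conjecture was later
confirmed for classes of bipartite graphs with restrictions on
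twins~\cite{CFL,FL}. Chakraborty, Foucaud, Henning and Lehtil\"a settled it for
trees~\cite{trees} and then for all triangle-free graphs~\cite{main}, with a
complete list $\F_\Delta$ of exceptions. For $\Delta\ge4$ the list is
$\{K_{1,\Delta}\}$, while $\F_3$ consists of $P_4$, $C_4$, $C_7$ and twelve trees
of maximum degree~$3$ (see Definition~\ref{def:F}). We give a new proof of their
theorem.

\begin{theorem}[\cite{main}]\label{thm:main}
Let $\Delta\ge3$, and let $G$ be a connected triangle-free graph of order
$n\ge3$ and maximum degree at most $\Delta$. Then
\[
\ID(G)=\left(\frac{\Delta-1}{\Delta}\right)n+\frac1\Delta
\ \text{ if } G\in\F_\Delta,
\qquad\text{and}\qquad
\ID(G)\le\left(\frac{\Delta-1}{\Delta}\right)n
\ \text{ if } G\notin\F_\Delta.
\]
\end{theorem}

In~\cite{main} the inequality is stated for maximum degree exactly $\Delta$. The
form above includes that statement and is better suited to induction.

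The only earlier proof that we know is the one in~\cite{main}. Its base case is
the theorem for trees~\cite{trees}, which in turn uses two bounds
from~\cite{FL}. Its inductive step deletes an edge $uv$ of a cycle and repairs a
code of $G-uv$. The repair requires a study of every small or exceptional
component that $G-(N[u]\cup N[v])$ may have, and a generalization of Bondy's
theorem on induced subsets.

We instead delete a minimal set of vertices, chosen so that the rest of the graph
stays connected. There is then only one smaller graph to consider, and trees need
no separate treatment. The induction closes at once unless $G$ is an exceptional
graph together with one star on $\Delta$ vertices. That case takes a paragraph
for $\Delta\ge4$ and about a page for $\Delta=3$. The proof does not rely on any
result from the literature.

Several ingredients have precedents. Lemma~\ref{lem:safe} is a form
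of~\cite[Lemma~3]{main}, and Lemma~\ref{lem:small} is a special case of results
in~\cite{FGKNPV,GM}. Codes are extended over particular stars and $3$-vertex
paths in Claims~B and~C of~\cite{main}; Lemma~\ref{lem:extend} replaces such
arguments by one general criterion. The exchange of a leaf for its neighbor at
the end of Lemma~\ref{lem:reduce} also comes from Claim~C of~\cite{main}. The
code $B$ of Section~\ref{sec:extremal} and its behavior under vertex deletion are
from~\cite{trees}, and sets that fail to be codes only because of isolated edges
were already used in~\cite{FKKR}.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} contains the extension
lemma (Section~\ref{sec:extend}), the reduction lemma (Section~\ref{sec:reduce})
and the facts we need about $\F_\Delta$ (Section~\ref{sec:extremal}).
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Section~\ref{sec:conclusion} has some closing remarks.

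\section{Preliminaries}\label{sec:prelim}

A \emph{leaf} is a vertex of degree~$1$. A \emph{star} is a graph $K_{1,k}$ with
$k\ge2$. We call its non-central vertices \emph{tips}, since the tips of an
induced star of $G$ need not be leaves of $G$. We write $n(G)$ for the order of
$G$, and count the vertices outside a smallest code:
\[
\sigma(G)=n(G)-\ID(G).
\]
Theorem~\ref{thm:main} says that $\Delta\sigma(G)=n-1$ if $G\in\F_\Delta$, and
$\Delta\sigma(G)\ge n$ otherwise.

A vertex is \emph{safe} for a set $C$ if it lies in a component of $G[C]$ of
order at least~$3$.

\begin{lemma}\label{lem:safe}
In a triangle-free graph, a set $C$ separates each of its safe vertices from
every other vertex.
\end{lemma}

\begin{proof}
Suppose that $v\in C$ has the same trace as $u\ne v$. Then $u$ and $v$ are
adjacent. They have no common neighbor, so their common trace lies in $\{u,v\}$.
Hence so does the component of $v$ in $G[C]$.
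\end{proof}

We use this lemma without further mention. With $C=V(G)$, it shows that connected
triangle-free graphs of order at least~$3$ are identifiable.

\begin{lemma}\label{lem:small}
Let $G$ be a connected triangle-free graph of order $n\ge3$. Then
$\sigma(G)\ge1$. If $n\ge5$ and $G$ is not a star, then $\sigma(G)\ge2$.
\end{lemma}

\begin{proof}
The two ends of $P_3$ form an identifying code. If $n\ge4$, leave out a vertex
that is not a cut-vertex. It is dominated, and all other vertices are safe.

For the second statement, let $D$ be a minimal connected dominating set. Since
$G$ is triangle-free and not a star, $|D|\ge2$. Let $u_1,u_2$ be distinct non-cut
vertices of $G[D]$. By minimality, there are vertices $v_1,v_2\notin D$ with
$N[v_i]\cap D=\{u_i\}$. The set $V(G)\setminus\{v_1,v_2\}$ contains $D$, so it
dominates and separates $v_1,v_2$ and induces a connected graph. As $n\ge5$, all
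its vertices are safe.
\end{proof}

\subsection{Extending a code over a star}\label{sec:extend}

A set $X\subsetneq V(G)$ is \emph{admissible} if $|X|\ge3$, both $G[X]$ and $G-X$
are connected, and some vertex of $X$ has at most one neighbor outside $X$. If
$G[X]$ is also a star, we call $X$ an \emph{admissible star}.

A \emph{near-code} with \emph{defect} $\{u,v\}$ is a dominating set that contains
the two adjacent vertices $u,v$ and separates every pair other than $\{u,v\}$.
Near-codes are needed only for $\Delta=3$, so case~(ii) below, and the vertex $y$
in the proof, can be ignored on a first reading.

\begin{lemma}\label{lem:extend}
Let $X$ be an admissible star of a triangle-free graph $G$, and let $H=G-X$.
Suppose that either
\begin{itemize}
\item[(i)] $C$ is an identifying code of $H$, or
\item[(ii)] $G$ has maximum degree at most $3$, and $C$ is a near-code of $H$
whose defect has a neighbor in $X$.
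\end{itemize}
Then $\ID(G)\le|C|+|X|-1$. In particular, $\sigma(G)\ge\sigma(H)+1$ whenever $H$
is identifiable.
\end{lemma}

\begin{proof}
Let $x$ be the center of $X$. In case~(ii), fix a neighbor $y\in X$ of the
defect. In case~(i) there is no $y$, and conditions such as $z\neq y$ are
vacuous. Put $I(v)=N_G[v]\cap C$, and for $z\in X$ put
\[
D_z=C\cup(X\setminus\{z\}).
\]
If $z\ne y$, then $D_z$ dominates $G$ and separates all pairs in $H$, because in
case~(ii) the vertex $y$ makes the defect safe. So it suffices to find $z\ne y$
such that $D_z$ separates each vertex of $X$ from all other vertices. Since $C$
dominates $H$, a vertex $v\in X$ with $I(v)=\emptyset$ is already separated from
all vertices of $H$.

If $I(v)=\emptyset$ for all $v\in X$, then $D_x$ works, as the tips separate all
pairs in $X$. If not, but some tip $z$ has $I(z)=\emptyset$, then $z\ne y$ and
$D_z$ works, as all of $X\setminus\{z\}$ is safe. We may therefore assume that
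every tip has a neighbor in $C$.

Let $z\ne y$ be a tip. All of $X\setminus\{z\}$ is safe for $D_z$, and so is
every neighbor of $x$ in $C$. Thus $D_z$ works unless
\begin{equation}\label{eq:rival}
x\text{ has a neighbor }z'\in V(H)\setminus C\text{ with }I(z')=I(z).
\end{equation}
So assume that~\eqref{eq:rival} holds for every tip $z\ne y$; there is at least
one such tip. In case~(ii), the degree bound makes $z'$ the only neighbor of $x$
in $H$, and hence $x\ne y$.

We show that $D_x$ works. Every tip is safe for $D_x$. This is clear for $y$. If
a tip $z\neq y$ were not safe, its component in $G[D_x]$ would be $\{z,c\}$ with
$c\in C$. Then $I(c)=\{c\}=I(z)=I(z')$, although $C$ separates $c$ from
$z'\notin C$. Now suppose that $D_x$ does not separate $x$ from some vertex $x'$.
Then $x'$ is not safe and is adjacent to all tips, so $x'\in V(H)\setminus C$,
and $I(x)=I(x')\ne\emptyset$. Together with~\eqref{eq:rival}, this gives every
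vertex of $X$ a neighbor in $C$ and a neighbor in $V(H)\setminus C$. This
contradicts the admissibility of $X$.
\end{proof}

\subsection{Finding a reduction}\label{sec:reduce}

\begin{lemma}\label{lem:reduce}
Let $\Delta\ge3$, and let $G$ be a connected triangle-free graph of order $n\ge4$
and maximum degree at most $\Delta$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $G$ has an admissible star of order at most $\Delta$.
\item[(b)] $G$ has a connected induced subgraph $G'$ of order $n-2\ge3$ with
$\sigma(G)\ge\sigma(G')+1$.
\end{itemize}
\end{lemma}

\begin{proof}
The complement of a non-cut vertex is admissible, so there is a minimal
admissible set $X$. If $|X|=3$, then (a) holds. Assume that $|X|\ge4$. Call a
vertex of $X$ \emph{outer} if it has a neighbor outside $X$, and \emph{inner}
otherwise. At least one vertex is outer.

Let $b$ be outer, and let $Y$ be a component of $G[X]-b$. Then $G-Y$ is
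connected, since $b$ has a neighbor in $G-X$ and in every component of $G[X]-b$.
By the minimality of $X$,
\begin{equation}\label{eq:min}
|Y|\le2\quad\text{if some vertex of $Y$ has at most one neighbor outside $Y$.}
\end{equation}
In particular, $|Y|\le2$ if $Y$ contains an inner vertex.

\smallskip
\noindent\emph{Case 1: all vertices of $X$ are outer.} Some $x\in X$ has exactly
one neighbor outside $X$. Let $b$ be a vertex farthest from $x$ in $G[X]$. Then
$G[X]-b$ is connected and has order at least~$3$, so $b$ is adjacent to $x$
by~\eqref{eq:min}. Hence $X$ induces a star with center $x$, and
$|X|=\deg(x)\le\Delta$. Thus (a) holds.

\smallskip
\noindent\emph{Case 2: exactly one vertex $b$ is outer.} The components of
$G[X]-b$ have order at most~$2$ and are components of $G-b$. If all are single
vertices, then $X$ is a star with $|X|\le\deg(b)\le\Delta$, and (a) holds.
Otherwise, let $\{c,d\}$ be one of them, with $c$ adjacent to $b$, and let $A$ be
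another. Note that $d$ is a leaf of $G$.

\smallskip
\noindent\emph{Case 3: there are an inner vertex and at least two outer
vertices.} Choose an inner vertex $a$ adjacent to an outer vertex $b$, and let
$c\ne b$ be any outer vertex. By~\eqref{eq:min}, $\{a,b\}$ is a component of
$G[X]-c$. So $c$ is the unique vertex of $X\setminus\{a,b\}$ with a neighbor in
$\{a,b\}$. As $c$ was arbitrary, $b$ and $c$ are the only outer vertices. Since
$|X|\ge4$, the vertex $c$ has a neighbor $d\in X\setminus\{a,b\}$, and $d$ is
inner. By~\eqref{eq:min} again, $\{c,d\}$ is a component of $G[X]-b$. Hence
$G[X]$ is the path $abcd$, and $a,d$ are leaves of $G$. Put $A=\{a\}$.

\smallskip
In the two remaining situations, $bcd$ is a path ending in a leaf $d$, the graph
$G'=G-\{c,d\}$ is connected of order at least~$3$, and $A\subseteq V(G')$ is a
component of $G-b$ of order at most~$2$. Let $C$ be a minimum identifying code of
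$G'$. To obtain~(b), we find an identifying code of $G$ of size $|C|+1$.

If $b\in C$, take $C\cup\{d\}$. Here $d$ separates $c$ and $d$ from the other
vertices, and $b$ separates $c$ from $d$.

Suppose that $b\notin C$. Two vertices of $A$ could be separated only by $b$, so
$A$ is a single leaf $a$. Then $a\in C$, and since $C$ separates $a$ from $b$,
the vertex $b$ has a second neighbor in $C$. Take
$(C\setminus\{a\})\cup\{b,c\}$. The vertices $b,c$ are safe, and $a,d$ have
traces $\{b\},\{c\}$. All other vertices have nonempty and pairwise different
traces on $C\setminus\{a\}$.
\end{proof}

\subsection{Extremal triangle-free graphs}\label{sec:extremal}

A \emph{cherry} of a graph consists of a vertex of degree~$3$, its \emph{center},
and two leaves adjacent to it. The cherry is \emph{attached at} the third
neighbor of its center.

\begin{definition}\label{def:F}
For $t_1,t_2,t_3\in\{0,1,2\}$, the tree $S(t_1,t_2,t_3)$ is obtained from a star
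with center $w$ and tips $b_1,b_2,b_3$ by attaching $t_i$ new cherries at each
$b_i$. For $t\in\{0,1,2\}$, the tree $R_t$ is obtained from a path
$p_0p_1p_2p_3$ by attaching $t$ new cherries at $p_0$. The family $\F_3$ consists
of these trees, $C_4$ and $C_7$. For $\Delta\ge4$, let
$\F_\Delta=\{K_{1,\Delta}\}$.
\end{definition}

See Figure~\ref{fig:trees}. We have $R_0=P_4$, and the trees $T_0,\dots,T_{11}$
of~\cite{trees,main} are, in order,
\begin{gather*}
S(0,0,0),\ S(1,0,0),\ R_1,\ R_2,\ S(2,0,0),\ S(1,1,0),\\
S(1,1,1),\ S(2,1,0),\ S(2,1,1),\ S(2,2,0),\ S(2,2,1),\ S(2,2,2).
\end{gather*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,
  v/.style={circle,draw,thick,inner sep=2pt},
  k/.style={circle,draw,thick,fill=black,inner sep=2pt}]
\node[v,label=above:$w$] (w) at (0,0) {};
\node[k,label=above:$b_1$] (b1) at (-1.5,0) {};
\node[k,label=above:$b_2$] (b2) at (1.5,0) {};
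\node[k,label=right:$b_3$] (b3) at (0,-1.3) {};
\node[v] (c1) at (-2.7,0.8) {};
\node[v] (c2) at (-2.7,-0.8) {};
\node[v] (c3) at (2.8,0) {};
\node[k] (l1) at (-3.8,1.2) {};
\node[k] (l2) at (-3.8,0.4) {};
\node[k] (l3) at (-3.8,-0.4) {};
\node[k] (l4) at (-3.8,-1.2) {};
\node[k] (l5) at (3.9,0.4) {};
\node[k] (l6) at (3.9,-0.4) {};
\draw[thick] (b1)--(w)--(b2)--(c3) (w)--(b3) (c1)--(b1)--(c2)
  (l1)--(c1)--(l2) (l3)--(c2)--(l4) (l5)--(c3)--(l6);
\node[k] (m1) at (6.4,0.4) {};
\node[k] (m2) at (6.4,-0.4) {};
\node[v] (d) at (7.5,0) {};
\node[k,label=above:$p_0$] (p0) at (8.8,0) {};
\node[k,label=above:$p_1$] (p1) at (10.1,0) {};
\node[k,label=above:$p_2$] (p2) at (11.4,0) {};
\node[v,label=above:$p_3$] (p3) at (12.7,0) {};
\draw[thick] (m1)--(d)--(m2) (d)--(p0)--(p1)--(p2)--(p3);
\end{tikzpicture}
\caption{The trees $S(2,1,0)$ and $R_1$, with minimum identifying codes in
black.}\label{fig:trees}
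\end{figure}

In each of these trees, we call the four initial vertices the \emph{core}. We
write $t$ for the number of new cherries and $L$ for the set of their $2t$
leaves. The order of the tree is $3t+4$.

In $S(t_1,t_2,t_3)$, let $B=\{b_1,b_2,b_3\}\cup L$. This set is independent and
contains all vertices of degree at most~$2$. Each vertex outside $B$ has three
neighbors in $B$, and no two vertices have two common neighbors. Hence $B$ is an
identifying code, and moreover
\begin{equation}\label{eq:B}
\text{for each $b\in B$, the set $B\setminus\{b\}$ dominates and separates all
vertices other than $b$.}
\end{equation}

\begin{proposition}\label{prop:F}
If $H\in\F_\Delta$, then $\Delta\sigma(H)=n(H)-1$.
\end{proposition}

\begin{proof}
Let $C$ be an identifying code of $H$. It cannot miss two leaves with a common
neighbor, nor a leaf together with its neighbor. So $C$ misses at most one vertex
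of each cherry, and $\sigma(K_{1,\Delta})\le1$. A set of two vertices has only
three nonempty subsets, so $\sigma(C_4)\le1$. Both values equal $1$ by
Lemma~\ref{lem:small}.

In $C_7$, the set $C$ cannot miss both ends of a path of length~$3$, since it
separates the two middle vertices. So three missing vertices would be
consecutive, leaving one undominated. As five consecutive vertices form an
identifying code, $\sigma(C_7)=2$.

For the trees of $\F_3$ we must show that $\ID(H)=2t+3$. The codes $B$ and
$\{p_0,p_1,p_2\}\cup L$ have this size. For the lower bound, \emph{mark} a core
vertex $q$ if $C$ contains $q$ or the center of a new cherry attached at $q$. If
$C$ contains such a center but not $q$, then it contains the whole cherry, since
otherwise the center is not separated from its leaf in $C$. Thus $|C|$ is at
least $2t$ plus the number of marked vertices, and we need three marked vertices.

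In $S(t_1,t_2,t_3)$, an unmarked $b_i$ has trace $C\cap\{w\}$. If there is one,
then $w\in C$ and the other two tips are marked. If there is none, all three tips
are marked. In $R_t$, we have $p_1\in C$ to separate $p_2$ from $p_3$, and $C$
meets $\{p_2,p_3\}$ to dominate $p_3$. This suffices if $p_0$ is marked.
Otherwise the four core vertices have their traces in the core, so $C$ contains
at least three core vertices.
\end{proof}

Call a vertex of $H\in\F_3$ \emph{soft} if it lies in the defect of a near-code
of size $\ID(H)-1$.

\begin{lemma}\label{lem:soft}
The following vertices are soft: all vertices of $C_4$ and $C_7$; the vertices of
$\{p_1,p_2\}\cup L$ in $R_t$; and the vertices of $L$ in $S(t_1,t_2,t_3)$, if at
least two of the $t_i$ are positive.
\end{lemma}

\begin{proof}
Label the cycles $v_1v_2\cdots$. Given $\ell\in L$, let $\{c,\ell,\ell'\}$ be its
cherry, with center $c$. In $S(t_1,t_2,t_3)$, rename the tips so that this cherry
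is attached at $b_1$ and another new cherry $\{d,m,m'\}$, with center $d$, is
attached at $b_2$. By symmetry, the following sets cover all cases.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|l|}
\hline
$H$ & Near-code & Defect & Traces of vertices left out\\
\hline
$C_4$ & $\{v_1,v_2\}$ & $v_1,v_2$ & $v_3{:}\,\{v_2\}$,\ \ $v_4{:}\,\{v_1\}$\\
$C_7$ & $\{v_1,v_2,v_4,v_6\}$ & $v_1,v_2$ &
  $v_3{:}\,\{v_2,v_4\}$,\ \ $v_5{:}\,\{v_4,v_6\}$,\ \ $v_7{:}\,\{v_6,v_1\}$\\
$R_t$ & $\{p_1,p_2\}\cup L$ & $p_1,p_2$ &
  $p_0{:}\,\{p_1\}$,\ \ $p_3{:}\,\{p_2\}$\\
$R_t$ & $\{c,p_1,p_3\}\cup(L\setminus\{\ell'\})$ & $c,\ell$ &
  $\ell'{:}\,\{c\}$,\ \ $p_0{:}\,\{c,p_1\}$,\ \ $p_2{:}\,\{p_1,p_3\}$\\
$S$ & $\{c,w,b_2,d\}\cup(L\setminus\{\ell',m'\})$ & $c,\ell$ &
  $\ell'{:}\,\{c\}$,\ \ $m'{:}\,\{d\}$,\ \ $b_1{:}\,\{c,w\}$,\ \ $b_3{:}\,\{w\}$\\
\hline
\end{tabular}
\end{center}
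The only left-out vertices not listed are centers of new cherries, and each is
the only vertex dominated by both of its leaves. Each vertex of the set outside
the defect is either safe or is the only vertex whose trace consists of that
vertex alone.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} Proposition~\ref{prop:F} gives
the equality for $G\in\F_\Delta$. Fix $\Delta\ge3$, and suppose that
$G\notin\F_\Delta$ is a counterexample of least order $n$. Thus
$\Delta\sigma(G)\le n-1$. By minimality and Proposition~\ref{prop:F},
\begin{equation}\label{eq:ind}
\Delta\sigma(H)\ge n(H)-1,\quad\text{with equality only if }H\in\F_\Delta,
\end{equation}
for every connected induced subgraph $H$ of $G$ with $3\le n(H)<n$.

\begin{claim}\label{cl:order}
$n\ge2\Delta+1$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:small}, $n\ge\Delta\sigma(G)+1\ge\Delta+1$. So $G$ is not a
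star, as it is not $K_{1,\Delta}$. If $n=4$, then $\Delta=3$ and $G$ is $P_4$ or
$C_4$, both of which lie in $\F_3$. Hence $n\ge5$, and Lemma~\ref{lem:small}
gives $\sigma(G)\ge2$.
\end{proof}

\begin{claim}\label{cl:star}
$G$ has an admissible star of order at most $\Delta$. For every such star $X$, we
have $|X|=\Delta$, $G-X\in\F_\Delta$ and $\sigma(G)=\sigma(G-X)+1$.
\end{claim}

\begin{proof}
By~\eqref{eq:ind}, outcome~(b) of Lemma~\ref{lem:reduce} would give
$\Delta\sigma(G)\ge(n-3)+\Delta\ge n$. So outcome~(a) holds. Let $X$ be any
admissible star of order at most $\Delta$. By Claim~\ref{cl:order}, we can
apply~\eqref{eq:ind} to $G-X$. With Lemma~\ref{lem:extend}, this yields
\[
n-1\ \ge\ \Delta\sigma(G)\ \ge\ \Delta\sigma(G-X)+\Delta\ \ge\
n-|X|-1+\Delta\ \ge\ n-1.
\]
Equality holds throughout, which proves the claim.
\end{proof}

\begin{claim}\label{cl:three}
$\Delta=3$.
\end{claim}

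\begin{proof}
Suppose that $\Delta\ge4$, and take $X$ as in Claim~\ref{cl:star}. Then $G-X$ is
a star $K_{1,\Delta}$ and $\sigma(G)=2$. The center $v$ of $G-X$ has no neighbor
in $X$, so some $y\in X$ is adjacent to a tip $b$ of $G-X$. As $y$ has a neighbor
in $X$, some tip $b'$ of $G-X$ is not adjacent to $y$. Let $z\ne y$ be a tip of
$X$, and consider the dominating set $V(G)\setminus\{b,b',z\}$. Each of the two
stars keeps $\Delta-1\ge3$ vertices, including its center, so all vertices of
this set are safe. Further, $v$ separates $z$ from $b$ and $b'$, and $y$
separates $b$ from $b'$. Hence $\sigma(G)\ge3$, a contradiction.
\end{proof}

Now that $\Delta=3$, every $3$-vertex path $X$ such that $H=G-X$ is connected is
an admissible star, since its middle vertex has at most one neighbor in $H$. Call
such a path \emph{removable}. By Claim~\ref{cl:star}, a removable path exists,
and each one satisfies
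\begin{equation}\label{eq:tight}
H\in\F_3\qquad\text{and}\qquad\ID(G)=\ID(H)+2.
\end{equation}
It follows from Lemma~\ref{lem:extend}(ii) that
\begin{equation}\label{eq:soft}
\text{no soft vertex of $H$ has a neighbor in $X$.}
\end{equation}
By Lemma~\ref{lem:soft}, $H$ is therefore not a cycle, so it is one of the trees
$S(t_1,t_2,t_3)$ and $R_t$. Note also that only vertices of degree at most~$2$ in
$H$ can have a neighbor in $X$.

\begin{claim}\label{cl:cherry}
$G$ has no cherry.
\end{claim}

\begin{proof}
Suppose that $X$ is a cherry attached at $b$. Then $X$ is removable, and $b$ is
not soft in $H=G-X$.

Let $H=S(t_1,t_2,t_3)$, so that $b\in B$. If $b\in L$, then by
Lemma~\ref{lem:soft} all new cherries of $H$ are attached at one vertex, say
$b_1$. In that case $\{w,b_2,b_3\}$ is also a cherry of $H$ attached at $b_1$, so
an automorphism of $H$ maps $b$ to $b_2$. We may thus assume that $b=b_i$ for
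some $i$. Then $G$ is the tree obtained by increasing $t_i$ by one, contrary to
$G\notin\F_3$.

Let $H=R_t$. By Lemma~\ref{lem:soft}, $b\in\{p_0,p_3\}$. Since $G\notin\F_3$, we
must have $b=p_3$ and $t\ge1$. Leave out $p_1$, $p_2$ and one leaf from each of
the $t+1$ cherries of $G$. These vertices have pairwise different one-element
traces, and all other vertices are safe. Hence $\ID(G)\le2t+4=\ID(H)+1$, contrary
to~\eqref{eq:tight}.
\end{proof}

\begin{claim}\label{cl:path}
If $X$ is a removable path, then $G-X$ is isomorphic to $P_4$.
\end{claim}

\begin{proof}
Let $X$ be the path $x_1xx_2$, and let $H=G-X$. By Claim~\ref{cl:cherry}, every
cherry of $H$ has a leaf with a neighbor in $X$. By~\eqref{eq:soft} and
Lemma~\ref{lem:soft}, this excludes $R_1$ and $R_2$.

It remains to exclude $H=S(t_1,t_2,t_3)$. All neighbors of $X$ in $H$ lie in $B$.
There are at least two of them, because each vertex of $B$ is avoided by some
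cherry of $H$. Indeed, this is clear for $K_{1,3}$, and if $t\ge1$, then $H$ has
two disjoint cherries. As $x$ has at most one neighbor in $H$, we may assume that
$x_1$ has a neighbor $b\in B$.

Suppose first that $x_1$ or $x$ has a neighbor in $B\setminus\{b\}$, and take
$(B\setminus\{b\})\cup\{x_1,x\}$. Then $x_1$, $x$ and their neighbors in this set
are safe. Among the vertices that are not safe, $x_1$ dominates only $b$, and $x$
dominates only $x_2$, since $x$ and $b$ are not adjacent. The vertices of $H-b$
are dominated and pairwise separated by~\eqref{eq:B}. So this set is an
identifying code.

Otherwise, $x$ has no neighbor in $H$, the only neighbor of $x_1$ in $H$ is $b$,
and $x_2$ has a neighbor $b'\in B\setminus\{b\}$. Then $B\cup\{x\}$ is an
identifying code: $B$ is one for $H$, the vertex $x$ separates $X$ from $H$, and
$\{b,b'\}$ separates all pairs in $X$.

In both cases $\ID(G)\le|B|+1=\ID(H)+1$, contrary to~\eqref{eq:tight}.
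\end{proof}

To finish, take a removable path $X$. By Claim~\ref{cl:path}, $G-X$ is a path
$p_0p_1p_2p_3$, and by~\eqref{eq:soft} the vertices $p_1,p_2$ have no neighbor in
$X$. We may assume that $p_0$ has one. Then $X'=\{p_1,p_2,p_3\}$ is removable
too. So $X\cup\{p_0\}$ induces a $4$-vertex path whose middle vertices have no
neighbor in $X'$. As $G[X]$ is connected, $p_0$ is an end of this path, which we
write as $x_2xx_1p_0$. Therefore $G$ is the path $x_2xx_1p_0p_1p_2p_3$, possibly
with the additional edge $x_2p_3$. With this edge, $G=C_7\in\F_3$. Without it,
$\{x_2,x_1,p_1,p_3\}$ is an identifying code of size $4$, whereas $\ID(G)=5$
by~\eqref{eq:tight}. Either way we have a contradiction, and
Theorem~\ref{thm:main} follows.\hfill$\Box$

\section{Conclusion}\label{sec:conclusion}

For $\Delta\ge4$, the proof ends with Claim~\ref{cl:three} and uses neither
near-codes nor the family $\F_3$. For $\Delta=3$, the remaining work only decides
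which ways of adding a $3$-vertex path to a member of $\F_3$ give another
exception.

The argument does not settle Conjecture~\ref{conj} for graphs with triangles.
There Lemma~\ref{lem:safe} fails, and a connected induced subgraph on three or
more vertices need not be identifiable. An extension of the method would need a
version of Lemma~\ref{lem:reduce} that preserves identifiability as well as
connectivity.

\end{document}
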